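\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Optimal decay for the critical curl--curl equation]
{Optimal decay of finite energy solutions to the curl--curl equation
with critical Sobolev growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite energy solution of
\[
\curl\curl u=|u|^4u,\qquad x\in\R^3,
\]
is shown to be H\"older continuous and to satisfy $|u(x)|\le C|x|^{-1-\beta}$,
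where $\beta\in(1/2,3/5)$ is the exponent of the $6$-harmonic dipole. No
symmetry is assumed, and some solutions decay exactly at this rate. In
particular, ground states are square integrable and decay strictly faster
than the Aubin--Talenti functions. This answers a question of Mederski and
Szulkin.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with vector fields $u:\R^3\to\R^3$ that solve
\begin{equation}\label{eq:main}
\curl\curl u=|u|^4u,\qquad x\in\R^3 .
\end{equation}
The equation describes time-harmonic electric fields in a medium with quintic
polarization. Its solutions are the critical points of
\[
\mathcal E(u)=\frac12\int_{\R^3}|\curl u|^2-\frac16\int_{\R^3}|u|^6
\]
on the space
$\mathcal D=\{u\in L^6(\R^3,\R^3):\curl u\in L^2(\R^3,\R^3)\}$.
The functional inequality behind it is the Sobolev--curl inequality
\begin{equation}\label{eq:SC}
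S_{\curl}\inf_{\nabla\zeta\in L^6}\Big(\int_{\R^3}|u+\nabla\zeta|^6\Big)^{1/3}
\le\int_{\R^3}|\curl u|^2,\qquad u\in\mathcal D .
\end{equation}
We call $u\in\mathcal D$ a \emph{finite energy solution} if \eqref{eq:main}
holds in the sense of distributions. A \emph{ground state} is a nontrivial
finite energy solution of least energy.

Mederski and Szulkin \cite{MS1} proved that ground states exist and are
optimizers of \eqref{eq:SC}. Infinitely many toroidal solutions
$U(\rho,z)e_\varphi$ were found in \cite{GMS}, and poloidal solutions
$U_1(\rho,z)e_\rho+U_2(\rho,z)e_z$ in \cite{MS2}. Here $(\rho,\varphi,z)$ are
cylindrical coordinates. Our subject is the behavior of solutions at infinity.

For scalar equations this behavior is well understood. The positive solutions
of $-\Delta U=U^5$ in $\R^3$ are the Aubin--Talenti functions \cite{CGS}, which
decay like $|x|^{-1}$. Optimal bounds for all finite energy solutions of the
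critical $p$-Laplace equation are due to V\'etois \cite{Vetois} and, in the
presence of a Hardy potential, to Xiang \cite{Xiang}.

For \eqref{eq:main}, Mederski and Szulkin \cite[Section 7, Problem 2]{MS1} asked
for an explicit ground state or, failing that, for information on the decay of
ground states, and in particular how it compares with that of the
Aubin--Talenti functions. Liu, Wang, Wang and Yang \cite{LWWY} recently took up
this problem. They wrote a solution as a Newtonian potential plus a nonlinear
curl-free correction and excluded two special forms of solutions, but left the
decay open. For the conformally invariant analogue of \eqref{eq:SC}, Mederski
\cite{Med} determined the toroidal and poloidal extremals by reduction to a
scalar problem. We know of no earlier decay rate for solutions of
\eqref{eq:main} without symmetry. The difficulty is that the gradient part of
$u$ is controlled only by the degenerate equation $\dv(|u|^4u)=0$, and its
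potential has no sign.

The optimal rate comes from the following function. By Porretta and V\'eron
\cite{PV}, there is exactly one $\beta>0$ for which the equation
$\dv(|\nabla W|^4\nabla W)=0$ has a positive solution in $\{x_3>0\}$ that is
homogeneous of degree $-\beta$ and vanishes on $\{x_3=0\}\setminus\{0\}$. This
solution is $C^1$ up to that set and is unique up to a constant factor. Hence it
is axially symmetric. Its odd extension is the \emph{$6$-harmonic dipole}
\begin{equation}\label{eq:W}
W(x)=|x|^{-\beta}\phi(\theta),
\end{equation}
where $\theta\in[-\pi/2,\pi/2]$ is the latitude of $x$. The symbols $\beta$ and
$\phi$ keep this meaning in the whole paper. We show in Proposition
\ref{prop:dipole} that
\[
\tfrac12<\beta<\tfrac35 .
\]
Numerical integration gives $\beta\approx0.56$, but this value is not used.

Our main result is the following.

\begin{theorem}\label{thm:upper}
Let $u$ be a finite energy solution of \eqref{eq:main}. Then
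$u\in C^{0,\alpha}(\R^3)$ and $\curl u\in C^{1,\alpha}(\R^3)$ for an absolute
constant $\alpha\in(0,1)$, and $u$ is smooth in $\{u\ne0\}$. There is a constant
$C$, depending on $u$, such that
\begin{equation}\label{eq:upper}
|u(x)|\le C(1+|x|)^{-1-\beta}\qquad\text{for all }x\in\R^3 .
\end{equation}
In particular $u\in L^2(\R^3,\R^3)$.
\end{theorem}

The dependence of $C$ on $u$ cannot be avoided, because $r^{1/2}u(x_0+rx)$ is a
solution for all $r>0$ and $x_0\in\R^3$. The next theorem shows that the exponent
in \eqref{eq:upper} cannot be improved.

\begin{theorem}\label{thm:lower}
Equation \eqref{eq:main} has nontrivial finite energy solutions with
\begin{equation}\label{eq:poloidal}
\curl u=\rho^{-1}\psi(\rho,z)\,e_\varphi,\qquad\psi\ge0 .
\end{equation}
For each of them there is $c>0$ such that
\[
\max_{|x|=R}|u(x)|\ge cR^{-1-\beta}\qquad\text{for all }R\ge1 .
\]
\end{theorem}

The anomalous exponent affects only the gradient part of $u$. The field
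$\curl u$ has the classical expansion of magnetostatics.

\begin{theorem}\label{thm:curl}
Let $u$ be a finite energy solution of \eqref{eq:main}, and set
$\mathbf m=\frac12\int_{\R^3}x\times|u|^4u\,dx$. Then
\[
\curl u(x)=\frac{3(\mathbf m\cdot x)x-|x|^2\mathbf m}{4\pi|x|^5}+O(|x|^{-4})
\qquad\text{as }|x|\to\infty .
\]
If $\dv u=0$, as is the case for toroidal solutions, then
$u(x)=\dfrac{\mathbf m\times x}{4\pi|x|^3}+O(|x|^{-3})$.
\end{theorem}

Thus every ground state decays faster than the Aubin--Talenti functions by at
least the factor $|x|^{-\beta}$, and this is the best bound valid for all finite
energy solutions. We do not obtain an explicit ground state. Nor do we decide
whether ground states attain the rate \eqref{eq:upper} or decay still faster,
as toroidal solutions do.

Let us describe the proof of Theorem \ref{thm:upper}. As in the scalar case
\cite{Xiang}, we first obtain a rough power decay and then sharpen it by
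comparison with an exact homogeneous solution. The rough decay shows that, far
from the origin, $u$ is close to the gradient of a $6$-harmonic function $h$.
Since $h$ has no sign and no symmetry, it cannot be compared with $W$ pointwise.
We compare instead the moduli of continuity of $h$ and $W$ on spheres, using the
two-point technique of Ishii and Lions \cite{IL} and of Andrews and Clutterbuck
\cite{AC}. At a pair of contact points only one combination of the two radial
derivatives is determined. We control the other by a Bernstein estimate. The two
estimates combine into a seminorm that is monotone in the radius (Theorem
\ref{thm:comparison}). Since no constant is lost in this monotonicity, the
approximation errors can be summed over dyadic scales, which gives the exact
exponent.

Section 2 contains the local estimates and the properties of the dipole. The
comparison principle is proved in Section 3, and the three theorems in Section 4.

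We write $B_r(x)$ for balls, $B_r=B_r(0)$ and $\Omega_R=\{|x|>R\}$. The norm of
$L^6(\Omega)$ is denoted by $\|\cdot\|_\Omega$ and H\"older seminorms by
$[\cdot]_{\alpha,\Omega}$. We put $a(\xi)=|\xi|^4\xi$ and
$\Gamma(x)=1/(4\pi|x|)$. A function $h\in W^{1,6}_{\rm loc}$ is $6$-harmonic if
$\dv a(\nabla h)=0$ weakly.

\section{Preliminary estimates}

By \cite{DiB,Tol} there are absolute constants $\alpha_0\in(0,1)$ and $C$ such that
every $6$-harmonic function in $B_r$ satisfies
\begin{equation}\label{eq:C1a}
\sup_{B_{r/2}}|\nabla h|+r^{\alpha_0}[\nabla h]_{\alpha_0,B_{r/2}}
\le Cr^{-1/2}\|\nabla h\|_{B_r}.
\end{equation}
By Schauder theory, $h$ is smooth where $\nabla h\ne0$.

Let $u$ be a finite energy solution, and set
\[
J=a(u)\in L^{6/5}(\R^3),\qquad v=\Gamma*J,\qquad
E(\Omega)=\|u\|_\Omega+\|v\|_\Omega .
\]
The Hardy--Littlewood--Sobolev inequality gives $v\in L^6$ and $\nabla v\in L^2$.
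Since $\dv J=0$, the function $\dv v\in L^2$ is harmonic and therefore zero. Hence
$\curl\curl v=J$. Then $\curl(u-v)\in L^2$ is harmonic and vanishes too. This
gives the decomposition used in \cite{LWWY},
\begin{equation}\label{eq:dec}
u=v+\nabla w,\qquad\nabla w\in L^6(\R^3).
\end{equation}
Moreover,
\begin{equation}\label{eq:orth}
\int_{\R^3}J\cdot\nabla\zeta=0\qquad\text{whenever }\nabla\zeta\in L^6(\R^3).
\end{equation}
To see this, subtract from $\zeta$ its mean over $B_{2R}\setminus B_R$, cut it off
in this annulus, and let $R\to\infty$ using the Poincar\'e inequality.

The first goal of this section is the following estimate.

\begin{proposition}\label{prop:reg}
There are absolute constants $\alpha,\ep_0\in(0,1)$ and $C$ such that
$E(B_{4r}(x_0))\le\ep_0$ implies
\[
\sup_{B_r(x_0)}|u|+r^\alpha[u]_{\alpha,B_r(x_0)}\le Cr^{-1/2}E(B_{4r}(x_0)).
\]
\end{proposition}

We use Campanato's perturbation method. Wang and Zhang \cite[Appendix C]{WZ}
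apply it to a conformally invariant first order curl equation. Two lemmas are
needed.

\begin{lemma}\label{lem:replace}
Let $\Omega$ be a ball and $c\in\R^3$, or let $\Omega=\Omega_R$ and $c=0$. Put
$V=\|v-c\|_\Omega$. There is a $6$-harmonic function $h$ in $\Omega$ such that
\[
\|\nabla h\|_\Omega\le\|u\|_\Omega+V,\qquad
\|u-\nabla h\|_\Omega\le C(\|u\|_\Omega+V)^{5/6}V^{1/6},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Minimize $\|\nabla w+c-\nabla\zeta\|_\Omega$ over all functions $\zeta$ that
vanish outside $\Omega$ and have $\nabla\zeta\in L^6(\R^3)$. Let $\zeta$ be the
minimizer and $h=w+c\cdot x-\zeta$. Then $h$ is $6$-harmonic, and comparison with
$\zeta=0$ gives the first inequality. We have $u-\nabla h=v-c+\nabla\zeta$. By
\eqref{eq:orth} and minimality, both $a(u)$ and $a(\nabla h)$ are orthogonal to
$\nabla\zeta$. Therefore
\[
\frac1C\|u-\nabla h\|_\Omega^6
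\le\int_\Omega(a(u)-a(\nabla h))\cdot(u-\nabla h)
=\int_\Omega(a(u)-a(\nabla h))\cdot(v-c).
\]
The last integral is at most $2(\|u\|_\Omega+V)^5V$.
\end{proof}

\begin{lemma}\label{lem:morrey}
For each $\mu\in(0,1/2)$ there are $\ep_\mu,C_\mu>0$ such that
$E(B_r(x))\le\ep_\mu$ implies
\[
E(B_{\tau r}(x))\le C_\mu\tau^\mu E(B_r(x))\qquad\text{for }0<\tau\le1 .
\]
\end{lemma}

\begin{proof}
Write $\Omega=B_r(x)$ and $\Omega'=B_{\tau r}(x)$. The field
$v_1=\Gamma*(J\mathbf 1_\Omega)$ satisfies $\|v_1\|_{\R^3}\le C\|u\|_\Omega^5$,
and $v_2=v-v_1$ is harmonic in $\Omega$. Let $h$ be given by Lemma
\ref{lem:replace} with $c=0$. Interior estimates give
\begin{equation}\label{eq:half}
\|v_2\|_{\Omega'}\le C\tau^{1/2}\|v_2\|_\Omega,\qquad
\|\nabla h\|_{\Omega'}\le C\tau^{1/2}\|\nabla h\|_\Omega .
\end{equation}
With Young's inequality we obtain
\[
\|v\|_{\Omega'}\le C\tau^{1/2}\|v\|_\Omega+C\|u\|_\Omega^5,\qquad
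\|u\|_{\Omega'}\le C\tau^{1/2}\|u\|_\Omega+C\tau^{-5/2}\|v\|_\Omega .
\]
Hence
\[
\|u\|_{\Omega'}+\tau^{-3}\|v\|_{\Omega'}
\le C(\tau^{1/2}+\tau^{-3}\ep_\mu^4)\big(\|u\|_\Omega+\tau^{-3}\|v\|_\Omega\big).
\]
Fix $\tau$ and then $\ep_\mu$ so that
$C(\tau^{1/2}+\tau^{-3}\ep_\mu^4)\le\tau^\mu$. The smallness assumption passes to
$\Omega'$, so the inequality can be iterated. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
By scaling we may take $x_0=0$ and $r=1$. Let
$\mu=\frac12-\frac{\alpha_0}{14}>\frac25$, $\ep_0=\min(\ep_\mu,\frac12)$ and
$E=E(B_4)$. For $x\in B_3$ and $\varrho\le1$, Lemma \ref{lem:morrey} gives
\[
\|u\|_{B_\varrho(x)}\le CE\varrho^\mu,\qquad
\int_{B_\varrho(x)}|J|\le C\varrho^{1/2}\|u\|^5_{B_\varrho(x)}\le CE\varrho^{5/2}.
\]
Summing over dyadic annuli, we get $|\nabla\Gamma*(J\mathbf 1_{B_4})|\le CE$ in
$B_3$. The field $v-\Gamma*(J\mathbf 1_{B_4})$ is harmonic in $B_4$, with $L^6$
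norm at most $CE$. Thus $|\nabla v|\le CE$ in $B_3$.

For $x\in B_2$ apply Lemma \ref{lem:replace} in $B_\varrho(x)$ with $c=v(x)$. Now
$V\le CE\varrho^{3/2}$, and so
\[
\|\nabla h\|_{B_\varrho(x)}\le CE\varrho^\mu,\qquad
\|u-\nabla h\|_{B_\varrho(x)}\le CE\varrho^{5\mu/6+1/4}\le CE\varrho^{7/12}.
\]
Let $\varrho\le2^{-7}$ and $\varrho'=\varrho^{8/7}\le\varrho/2$. By \eqref{eq:C1a},
\[
(\varrho')^{-1/2}\|u-\nabla h(x)\|_{B_{\varrho'}(x)}
\le CE\big(\varrho^{1/84}+\varrho^{\alpha_0/14}\big).
\]
Campanato's characterization of H\"older spaces completes the proof.
\end{proof}

We now turn to the dipole \eqref{eq:W}. By Hopf's lemma $\phi'(0)>0$, and we
normalize $\phi'(0)=1$. Since $\nabla W\ne0$, the function $W$ is smooth in
$\R^3\setminus\{0\}$. Its equation reads
\begin{equation}\label{eq:ode}
(K\phi'\cos\theta)'+\beta(5\beta+3)K\phi\cos\theta=0,\qquad
K=(\beta^2\phi^2+\phi'^2)^2 .
\end{equation}
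Integrating from $\pi/2$, we see that $\phi'>0$ on $[0,\pi/2)$ and
\begin{equation}\label{eq:pole}
\phi'(\theta)\sim\tfrac12\beta(5\beta+3)\phi(\tfrac\pi2)\cos\theta
\qquad\text{as }\theta\to\tfrac\pi2 .
\end{equation}
On $(0,\pi/2)$ define
\[
s=\frac{\beta\phi}{\phi'},\qquad S=s^2,\qquad P=-\frac{\phi''}{\phi'},\qquad
\kappa=\frac{\tan\theta}{s},\qquad d=3-\kappa .
\]
Then $s'=\beta+Ps$, and \eqref{eq:ode} becomes
\begin{equation}\label{eq:P}
(5+S)P=s\big(\beta(9+5S)+d(1+S)\big).
\end{equation}

\begin{proposition}\label{prop:dipole}
We have $\frac12<\beta<\frac35$. On $(0,\pi/2)$ there holds
\begin{equation}\label{eq:dipole}
\frac1\beta\le\kappa\le3,\qquad\frac1{\phi'^2}\le1+\frac{25}6S .
\end{equation}
\end{proposition}

\begin{proof}
The limits of $\kappa$ at $0$ and $\pi/2$ are $\kappa_0=1/\beta$ and
$\kappa_1=(5\beta+3)/2$. Differentiating $\kappa s=\tan\theta$ and using
\eqref{eq:P}, we find
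\begin{equation}\label{eq:kappa}
(5+S)s\kappa'=5\beta(\kappa_0-\kappa)+\big(1+6\kappa^2-(10\beta+3)\kappa\big)S
+2\kappa(\kappa-\kappa_1)S^2 .
\end{equation}
Suppose that $\kappa$ exceeds some $c>\max(\kappa_0,\kappa_1)$. Then $\kappa=c$ at
two points $\theta_1<\theta_2$ with $\kappa'(\theta_1)\ge0\ge\kappa'(\theta_2)$.
At these points $S=c^{-2}\tan^2\theta$, so $S(\theta_1)<S(\theta_2)$. But for
$\kappa=c$ the right side of \eqref{eq:kappa} is a quadratic polynomial in $S$ with
negative constant term and positive leading coefficient. It has exactly one
positive zero, where it passes from negative to positive values. This is a
contradiction. The same argument with reversed signs excludes values below
$\min(\kappa_0,\kappa_1)$. Hence $d$ lies between $3-1/\beta$ and $(3-5\beta)/2$.

The angle $\vartheta=\arctan s$ goes from $0$ to $\pi/2$, and by \eqref{eq:P}
\begin{equation}\label{eq:angle}
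(1+4\cos^2\vartheta)\vartheta'=5\beta+d\sin^2\vartheta .
\end{equation}
So the right side has mean value $3$ on $(0,\pi/2)$. If $\beta\ge3/5$, it is at
least $(5\beta+3)/2\ge3$, and it exceeds $3$ for small $\theta>0$, where $d>0$.
This is impossible. If $\beta\le1/2$, it is at most $\frac52+\sin^2\vartheta$, as
one checks at both extreme values of $d$. Then \eqref{eq:angle} gives
\[
\frac\pi2\ge\int_0^{\pi/2}\frac{1+4\cos^2\vartheta}{\frac52+\sin^2\vartheta}\,d\vartheta
=\frac\pi2\Big(\frac{30}{\sqrt{35}}-4\Big)>\frac\pi2 ,
\]
which is again impossible. Thus $\frac12<\beta<\frac35$ and
$\kappa_0\le\kappa\le\kappa_1<3$.

In particular $P>0$ and $S$ is increasing. With $\Lambda=P/(\beta s)$ we have
\[
\frac{\mathrm d}{\mathrm dS}\log\frac1{\phi'^2}=\frac{\Lambda}{1+\Lambda S}.
\]
Since $d/\beta\le(3-1/\beta)/\beta\le9/4$, formula \eqref{eq:P} gives
$\Lambda\le37/12$ for $S\le1$. Hence $\phi'^{-2}\le1+\frac{37}{12}S$ for $S\le1$.
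For $S\ge1$ the derivative above is at most $1/S$, so
$\phi'^{-2}\le\frac{49}{12}S$. Both bounds imply the last inequality in
\eqref{eq:dipole}.
\end{proof}

\section{Comparison principle}

In this section we compare an arbitrary exterior $6$-harmonic function with the
dipole. Write $x=e^t\omega$ with $\omega\in\Sp$, and let
$Dh=(h_t,\nabla_\omega h)$, so that $|Dh|=|x||\nabla h|$. For
$\omega_1,\omega_2\in\Sp$ let
$\Theta(\omega_1,\omega_2)=\frac12\dist(\omega_1,\omega_2)\in[0,\pi/2]$. For
$0<k\le1$ put $\phi_k(\theta)=\phi(k\theta)/k$ and
\begin{gather*}
A_k(h,t)=\sup_{\omega_1\ne\omega_2}
\frac{h(t,\omega_1)-h(t,\omega_2)}{2\phi_k(\Theta(\omega_1,\omega_2))},\qquad
G(h,t)=\sqrt{\tfrac56}\,\max_\omega|Dh(t,\omega)|,\\
N_k(h,t)=\max\{A_k(h,t),G(h,t)\},\qquad N=N_1 .
\end{gather*}
These are seminorms in $h$. Since $\phi_k'(0)=1$ and $\phi_k(\theta)\ge\theta/C$,
\begin{equation}\label{eq:equiv}
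\max_\omega|\nabla_\omega h(t,\omega)|\le A_k(h,t),\qquad
G(h,t)\le N_k(h,t)\le CG(h,t).
\end{equation}
Consequently they are continuous in $t$ when $h\in C^1$. Also $N_k\to N$ as
$k\to1$, because $\phi_k/\phi\to1$ uniformly.

\begin{theorem}\label{thm:comparison}
Let $h$ be $6$-harmonic in $\Omega_R$ with $\nabla h\in L^6(\Omega_R)$. Then
$e^{\beta t}N(h,t)$ is nonincreasing for $t>\log R$. Consequently, with an
absolute constant $C$,
\begin{equation}\label{eq:ext}
\|\nabla h\|_{\Omega_{R/\tau}}\le C\tau^{\beta+1/2}\|\nabla h\|_{\Omega_R}
\qquad\text{for }0<\tau\le1 .
\end{equation}
\end{theorem}

For $p>n$, Hynd and Seuffert \cite{HS} proved that bounded exterior
$p$-harmonic functions converge at some algebraic rate. For the extremals of
Morrey's inequality, Hynd, Larson and Lindgren \cite{HLL} obtained every rate
below that of the planar dipole. Neither result gives the exponent $\beta$.

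The proof rests on four lemmas. We call a positive $C^2$ function $m(t)$ a
\emph{$(\gamma,\eta)$-weight} if
\[
|(\log m)'+\gamma|\le\eta,\qquad|(\log m)''|\le\eta .
\]
We begin with the Bernstein estimate.

\begin{lemma}\label{lem:bernstein}
There is $\eta>0$ with the following property. Let
$\gamma\in[-\frac12,\frac35]$, let $m$ be a $(\gamma,\eta)$-weight, and let $h$ be
$6$-harmonic. If $|Dh|/m$ has a positive local maximum at a point $x\neq0$, then
$\gamma>0$, and $h_t^2<\frac16|Dh|^2$ at $x$.
\end{lemma}

\begin{proof}
Let $g=|\nabla h|$, $\nu=\nabla h/g$ and $\mathcal A=I+4\nu\otimes\nu$. Near $x$
the function $h$ is smooth and $\mathcal A_{ij}h_{ij}=0$. Choose Cartesian
coordinates with $\nu(x)=e_1$, and write
\[
H=\frac{\nabla^2h(x)}{g(x)}=\begin{pmatrix}\ell&b^T\\ b&H'\end{pmatrix}.
\]
Then $\tr H'=-5\ell$ and $\nabla\log g=(\ell,b)$. Differentiating the equation
in $x_1$ gives $\mathcal A_{ij}h_{ij1}=-8g|b|^2$. Also
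$(\log g)_{ij}=h_{ij1}/g+(H^2)_{ij}-2H_{1i}H_{1j}$. Therefore
\[
\mathcal A_{ij}(\log g)_{ij}=|H'|^2-5\ell^2-4|b|^2\ge\tfrac{15}2\ell^2-4|b|^2 .
\]
Put $q=1-(\log m)'$ and $c=h_t^2/|Dh|^2=(\nu\cdot x)^2/|x|^2$. At the maximum
point of $\log g+\log|x|-\log m$ we have $\nabla\log g=-qx/|x|^2$ and
\[
|x|^2\mathcal A_{ij}(\log g)_{ij}\le-q(5-8c)+(1+4c)(\log m)'' .
\]
Together these relations give
\[
q\big[(5-4q)(1-c)+(\tfrac{15}2q-3)c\big]\le5\eta .
\]
The bracket is at least $3/4$ for $q\in[\frac12,1]$ and $c\in[0,1]$. It is at least
$1/3$ for $q\in[1,\frac85]$ and $c\in[\frac16,1]$. Since $|q-1-\gamma|\le\eta$, the
lemma follows when $\eta$ is small.
\end{proof}

To state the two-point inequality we need some notation. For $y,\lambda\in\R$ let
$y_1=y+\lambda$, $y_2=y-\lambda$ and
\begin{gather*}
X=1+5y^2,\qquad L=5\lambda^2,\qquad Q=(1+5y_1^2)(1+5y_2^2)=(X-L)^2+4L,\\
f_\pm=\frac{X\pm L}Q,\qquad
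\sigma_i=\Big(\frac{1+y_i^2}{1+5y_i^2}\Big)^{1/2},\qquad
\sigma=\frac{\sigma_1+\sigma_2}2,\qquad
\delta=\frac{\sigma_1-\sigma_2}2=-\frac{4y\lambda}{Q\sigma}.
\end{gather*}
Denote by $\langle\cdot\rangle$ the average over $i=1,2$. Then
$\langle1/(1+5y_i^2)\rangle=f_+$ and $\langle y_i/(1+5y_i^2)\rangle=yf_-$. Direct
computation also gives
\begin{equation}\label{eq:avg}
\langle\sigma_i^2\rangle=\sigma^2+\delta^2=\frac{1+4f_+}5,\qquad
\langle y_i\sigma_i^2\rangle=\frac{y(1+4f_-)}5,\qquad
f_+^2+5y^2f_-^2=\frac{f_++f_-}2 .
\end{equation}
By convexity, $\sqrt Q\,\sigma\ge\langle(1+5y_i^2)^{1/2}\rangle\ge\sqrt X$. It
follows that
\begin{equation}\label{eq:delta}
\delta^2\le\frac{16y^2L}{5XQ}\le\frac45(f_+-f_-),\qquad
\sigma^2\ge\frac{1+4f_-}5,\qquad\sigma^2\ge\frac15 .
\end{equation}

\begin{lemma}\label{lem:twopoint}
Let $h$ be $6$-harmonic and let $\Phi(t,\theta)$ be a $C^2$ function with
$\Phi_\theta>0$. Suppose that
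$h(t,\omega_1)-h(t,\omega_2)-2\Phi(t,\Theta(\omega_1,\omega_2))$ has a local
maximum at a point where $\Theta=\theta\in(0,\pi/2)$. Put
$y=-\Phi_t/\Phi_\theta$. Then there is $\lambda\in\R$ such that, at this point,
$|Dh(t,\omega_i)|^2=\Phi_\theta^2(1+y_i^2)$ for $i=1,2$, and
\begin{equation}\label{eq:twopoint}
0\le\frac{\Phi_{tt}}{\Phi_\theta}-8yf_-\frac{\Phi_{t\theta}}{\Phi_\theta}
+\frac{1+16f_++8f_-}5\,\frac{\Phi_{\theta\theta}}{\Phi_\theta}
+\frac35y(1+4f_-)-\sigma^2\tan\theta+\delta^2\cot\theta .
\end{equation}
\end{lemma}

\begin{proof}
Choose latitude and longitude on $\Sp$ so that $\omega_1=(\theta,0)$ and
$\omega_2=(-\theta,0)$. Let $h_1=h$, and let $h_2$ be minus the reflection of $h$
in the equatorial plane. Both functions are $6$-harmonic. By assumption,
\[
Z(t,\theta_1,\theta_2,\varphi_1,\varphi_2)
=\langle h_i(t,\theta_i,\varphi_i)\rangle-\Phi(t,\Theta)
\]
has a local maximum at $(t,\theta,\theta,0,0)$, where
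\[
\cos2\Theta=\cos\theta_1\cos\theta_2\cos(\varphi_1-\varphi_2)
-\sin\theta_1\sin\theta_2 .
\]
The first order conditions say that, for some $\lambda$,
\[
\partial_\varphi h_i=0,\qquad\partial_\theta h_i=\Phi_\theta,\qquad
\partial_th_i=-y_i\Phi_\theta .
\]
In particular each $h_i$ is smooth near the point.

In the product metric of $\R\times\Sp$, the $6$-Laplace equation is
\[
\Delta h+4|Dh|^{-2}D^2h(Dh,Dh)-3h_t=0 .
\]
Multiply the equation of $h_i$ by $\sigma_i^2$ and put $b_i=4y_i/(1+5y_i^2)$. With
the coefficients frozen at the point, it becomes
\begin{equation}\label{eq:frozen}
(\partial_t-b_i\partial_\theta)^2h_i+5\sigma_i^4\partial_\theta^2h_i
+\frac{\sigma_i^2}{\cos^2\theta}\partial_\varphi^2h_i
=\sigma_i^2(\tan\theta-3y_i)\Phi_\theta .
\end{equation}
We add the second derivatives of $Z$ in the three directions
\[
(1,-b_1,-b_2,0,0),\qquad\sqrt5\,(0,\sigma_1^2,\sigma_2^2,0,0),\qquad
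(0,0,0,\sigma_1,\sigma_2)/\cos\theta .
\]
Along the first two, $\Theta=(\theta_1+\theta_2)/2$. Along the third, $\Theta'=0$
and $\Theta''=\delta^2(\tan\theta+\cot\theta)$. The sum is nonpositive, so
\eqref{eq:frozen} yields
\begin{multline*}
\langle\sigma_i^2(\tan\theta-3y_i)\rangle\Phi_\theta
\le\Phi_{tt}-2\langle b_i\rangle\Phi_{t\theta}
+\big(\langle b_i\rangle^2+5\langle\sigma_i^2\rangle^2\big)\Phi_{\theta\theta}\\
+\delta^2(\tan\theta+\cot\theta)\Phi_\theta .
\end{multline*}
By \eqref{eq:avg} and $\langle b_i\rangle=4yf_-$, this is \eqref{eq:twopoint}.
\end{proof}

For $\Phi=e^{-k\beta t}\phi_k(\theta)$ we have $y=s(k\theta)$, and the right side
of \eqref{eq:twopoint} equals
\[
I_k(\theta,\lambda)=k\beta s(1+8f_-)-\frac{kP}5(1+16f_++8f_-)
+\frac35s(1+4f_-)-\sigma^2\tan\theta+\delta^2\cot\theta .
\]
Here $s$ and $P$ are evaluated at $k\theta$, and $f_\pm,\sigma,\delta$ at
$(y,\lambda)=(s,\lambda)$.

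\begin{lemma}\label{lem:algebra}
Let $0<k\le1$, $0<\theta<\pi/2$ and $s=s(k\theta)$. If
$(s+|\lambda|)^2\le\frac15+5s^2$, then
\[
I_k(\theta,\lambda)\le-\tfrac1{15}(1-k)s .
\]
\end{lemma}

\begin{proof}
Squaring $|\lambda|\le(\frac15+5S)^{1/2}-s$ gives
\begin{equation}\label{eq:L}
L\le1+(30-10\sqrt5)S\le1+8S .
\end{equation}
Suppose first that $k=1$, and put $T=\tan\theta=(3-d)s$. By \eqref{eq:avg},
\[
I_1=\beta s(1+8f_-)-\frac P5(1+16f_++8f_-)+\frac35s(1+4f_-)
-\frac T5(1+4f_+)+\delta^2\Big(T+\frac1T\Big).
\]
For $\lambda=0$ we have $f_\pm=1/X$ and $\delta=0$, and this expression vanishes
by \eqref{eq:P}. In general,
\[
f_+-\frac1X=\frac{L(15S-1-L)}{XQ},\qquad f_--\frac1X=\frac{L(5S-3-L)}{XQ}.
\]
Using \eqref{eq:delta} and $S/T=s/\kappa\le\beta s$, we get
\[
I_1\le\frac{4L}{5XQ}
\Big\{(10\beta+3)s(5S-3-L)-2P(35S-5-3L)-T(11S-1-L)+4\beta s\Big\}.
\]
By \eqref{eq:P}, the quantity in braces is $s/(5+S)$ times
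\[
(4\beta+d)(1+5S)L-\beta(300S^2+356S+40)-d(59S^2+6S-5)-(18S^2+96S+30).
\]
By \eqref{eq:L} this is at most
\[
-\beta(140S^2+304S+36)+d(6+7S-19S^2)-(18S^2+96S+30),
\]
which is negative because $0\le d\le3$. Thus $I_1\le0$.

Now let $k<1$. Convexity of the tangent gives $\tan k\theta\le k\tan\theta$, and
\eqref{eq:dipole} gives $\tan k\theta\ge s/\beta$. Hence
\[
\cot\theta\le k\cot k\theta,\qquad
\tan\theta-k\tan k\theta\ge(k^{-1}-k)\tan k\theta\ge2(1-k)s/\beta .
\]
With \eqref{eq:delta} and $\beta<3/5$ we conclude that
\begin{align*}
I_k(\theta,\lambda)-kI_1(k\theta,\lambda)
&\le(1-k)s\Big(\frac35(1+4f_-)-\frac{2\sigma^2}\beta\Big)\\
&\le(1-k)s\sigma^2\Big(3-\frac2\beta\Big)\le-\frac{(1-k)s}{15}.
\end{align*}
Since $I_1(k\theta,\lambda)\le0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:nomax}
For every $k\in(0,1)$ there is $\eta>0$ with the following property. If $h$ is
$6$-harmonic in an annulus centered at the origin and $m$ is a
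$(k\beta,\eta)$-weight, then $N_k(h,\cdot)/m$ has no positive local maximum.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $h,m$ for a sequence $\eta\to0$. The symbol
$o(\cdot)$ refers to this sequence. After multiplying $m$ by a constant, we have
$N_k(h,\cdot)\le m$ on a compact interval $\mathcal I$, with equality at its
midpoint $t_0$. Replace $m$ by $m\exp((t-t_0)^4)$ and shrink $\mathcal I$. Then $m$
is a $(k\beta,2\eta)$-weight on $\mathcal I$, and equality holds only at $t_0$.

If $G(h,t_0)=m(t_0)$, then $|Dh|/m$ has a positive local maximum. At that point
Lemma \ref{lem:bernstein} gives $|\nabla_\omega h|>\sqrt{5/6}\,|Dh|=m(t_0)$. By
\eqref{eq:equiv}, this contradicts $A_k(h,t_0)\le m(t_0)$. Hence
$A_k(h,t_0)=m(t_0)$.

For $\ep>0$ let
\[
M_\ep=\max_{\mathcal I\times\Sp\times\Sp}
\frac{h(t,\omega_1)-h(t,\omega_2)}
{2m(t)\big(\phi_k(\Theta(\omega_1,\omega_2))+\ep\big)}.
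\]
Then $M_\ep\uparrow1$ as $\ep\to0$. At a maximum point, with $\Theta=\theta$, we have
\[
M_\ep\le\frac{A_k(h,t)}{m(t)}\cdot\frac{\phi_k(\theta)}{\phi_k(\theta)+\ep}.
\]
Both factors must therefore tend to $1$. So we can fix $\ep$ such that $t$ is
interior to $\mathcal I$, $M_\ep\ge1-\eta$ and $0<\ep\le\eta\phi_k(\theta)$. In
particular $\theta>0$. We also have $\theta<\pi/2$. Otherwise the two points are
antipodal, and $\phi_k'(\pi/2)>0$ forces the derivative of $h(t,\cdot)$ at
$\omega_1$ to be negative in every direction, which is absurd.

Thus Lemma \ref{lem:twopoint} applies with $\Phi=M_\ep m(t)(\phi_k(\theta)+\ep)$.
Write $s=s(k\theta)$ and $P=P(k\theta)$. Since $k<1$ is fixed, $s$ is comparable
to $\theta$ and $P=O(\theta)$. Moreover,
\[
y=(1+o(1))s,\quad
\frac{\Phi_{tt}}{\Phi_\theta}=(1+o(1))k\beta s,\quad
\frac{\Phi_{t\theta}}{\Phi_\theta}=-k\beta+o(1),\quad
\frac{\Phi_{\theta\theta}}{\Phi_\theta}=-kP .
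\]
The inequality $G(h,t)\le m(t)$ and \eqref{eq:dipole} give
\[
1+(|y|+|\lambda|)^2\le\frac{6}{5M_\ep^2\phi'(k\theta)^2}\le\frac65+5s^2+o(1).
\]
So $\lambda$ is bounded, and $\lambda=\lambda'+o(1)$ for some $\lambda'$ that
satisfies the hypothesis of Lemma \ref{lem:algebra}.

The quantities $f_\pm$, $\sigma$ and $\delta/y$ are smooth functions of
$(y,\lambda)\in\R^2$. Hence all terms in \eqref{eq:twopoint} other than
$-\sigma^2\tan\theta$ are bounded. As $\sigma^2\ge1/5$, that inequality shows that
$\tan\theta$ is bounded too, and so $\tan\theta=O(\theta)$. Therefore
\eqref{eq:twopoint} takes the form
\[
0\le I_k(\theta,\lambda')+o(\theta)\le-\tfrac1{15}(1-k)s+o(\theta).
\]
This is impossible, since $s$ is comparable to $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
We use twice the following observation. A continuous nonnegative function on
$(\log R,\infty)$ that tends to zero at infinity and has no positive local maximum
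is nonincreasing.

Let $\gamma$ be the supremum of all $\gamma'$ such that
$G(h,t)=O(e^{-\gamma't})$ as $t\to\infty$. By \eqref{eq:C1a} we have
$|\nabla h(x)|\le C|x|^{-1/2}\|\nabla h\|_{\Omega_R}$ for $|x|\ge2R$, so
$\gamma\ge-1/2$. Suppose that $\gamma<\beta$. If $\gamma\le0$, put $n=G(h,\cdot)$ and
take $\eta\le1$ from Lemma \ref{lem:bernstein}. If $\gamma>0$, put
$n=N_{\gamma/\beta}(h,\cdot)$ and take $\eta\le1$ from Lemma \ref{lem:nomax}. For
$\ep>0$ the function
\[
m_\ep(t)=e^{-\gamma t}(e^{-\eta t}+\ep e^{\eta t})
\]
is a $(\gamma,\eta)$-weight, and $n/m_\ep\to0$ at infinity. By the observation,
$n/m_\ep$ is nonincreasing. Letting $\ep\to0$ gives $n=O(e^{-(\gamma+\eta)t})$,
contrary to the definition of $\gamma$. Hence $\gamma\ge\beta$.

For $k<1$ it follows that $e^{k\beta t}N_k(h,t)\to0$. By Lemma \ref{lem:nomax} and
the observation, this function is nonincreasing. Letting $k\to1$ proves the first
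assertion. Together with \eqref{eq:equiv} and the bound at $|x|=2R$, it gives
\[
|\nabla h(x)|\le CR^{\beta+1/2}|x|^{-1-\beta}\|\nabla h\|_{\Omega_R}
\qquad\text{for }|x|\ge2R .
\]
Integration yields \eqref{eq:ext}.
\end{proof}

\section{Proofs of main results}

We prove Theorems \ref{thm:upper} and \ref{thm:curl} first, and then Theorem
\ref{thm:lower}. From now on constants may depend on $u$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\emph{Step 1: regularity.}
Since $u,v\in L^6(\R^3)$, there is $r>0$ such that $E(B_{4r}(x_0))\le\ep_0$ for all
$x_0$. By Proposition \ref{prop:reg}, $u$ is bounded and belongs to
$C^{0,\alpha}(\R^3)$. Schauder estimates for $-\Delta v=J$ give
$\curl u=\curl v\in C^{1,\alpha}(\R^3)$. In $\{u\ne0\}$ the equation
$\dv a(v+\nabla w)=0$ for $w$ is locally uniformly elliptic. Applying Schauder
theory alternately to $w$ and $v$ shows that $u$ is smooth there. Proposition
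\ref{prop:reg} with $r=|x|/8$ also gives
\begin{equation}\label{eq:pointwise}
|u(x)|\le C|x|^{-1/2}E(\Omega_{|x|/2})\qquad\text{for large }|x| .
\end{equation}

\emph{Step 2: rough decay.}
The inequalities \eqref{eq:half} also hold for $\Omega=\Omega_R$ and
$\Omega'=\Omega_{R/\tau}$. For $\nabla h$ this follows from \eqref{eq:ext}. The
harmonic field $v_2\in L^6(\Omega_R)$ tends to zero at infinity, so the maximum
principle gives $|v_2(x)|\le CR^{1/2}|x|^{-1}\|v_2\|_{\Omega_R}$ for $|x|\ge2R$.
The rest of the proof of Lemma \ref{lem:morrey} applies without change. Taking
$\mu=2/5$, we get $E(\Omega_R)\le CR^{-2/5}$ for large $R$. By \eqref{eq:pointwise},
\[
|J(x)|\le C(1+|x|)^{-9/2}.
\]
Testing $\dv J=0$ with cut-off coordinate functions gives $\int_{\R^3}J=0$. Thus
\[
v(x)=\int_{\R^3}(\Gamma(x-\xi)-\Gamma(x))J(\xi)\,d\xi .
\]
Since $|\xi|J(\xi)$ is integrable, the region $|\xi|<|x|/2$ contributes
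$O(|x|^{-2})$. Its complement contributes $O(|x|^{-5/2})$. Therefore
\begin{equation}\label{eq:vdecay}
\|v\|_{\Omega_R}\le CR^{-3/2}\qquad\text{for }R\ge1 .
\end{equation}

\emph{Step 3: almost optimal decay.}
Put $b=\beta+\frac12<\frac{11}{10}$. For $R\ge1$ let $h_R$ be the function given by
Lemma \ref{lem:replace} in $\Omega_R$. By \eqref{eq:ext}, \eqref{eq:vdecay} and
Young's inequality,
\[
\|u\|_{\Omega_{R/\tau}}\le C\tau^b\|u\|_{\Omega_R}+C_\tau R^{-3/2}.
\]
Given $\ep\in(0,1)$, fix $\tau<1$ with $C\tau^b\le\tau^{b-\ep}$ and iterate. We obtain
$\|u\|_{\Omega_R}\le C_\ep R^{-b+\ep}$. Since $\frac16(\frac32-b)>\frac1{15}$, Lemma
\ref{lem:replace} now gives
\begin{equation}\label{eq:hR}
\|\nabla h_R\|_{\Omega_R}\le C_\ep R^{-b+\ep},\qquad
\|u-\nabla h_R\|_{\Omega_R}\le C_\ep R^{-b-1/15+\ep}.
\end{equation}

\emph{Step 4: the exact exponent.}
On the annulus $3<|x|<5$ consider
\[
F_R(x)=R^{1+\beta}(\nabla h_{2R}-\nabla h_R)(Rx).
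\]
By \eqref{eq:hR} and \eqref{eq:C1a}, we have $\|F_R\|_{L^6}\le C_\ep R^{\ep-1/15}$
and $\|F_R\|_{C^{0,\alpha_0}}\le C_\ep R^\ep$. Let
$\iota=2\alpha_0/(1+2\alpha_0)$ and choose $\ep=\iota/30$. Interpolation gives
\[
\sup|F_R|\le C\|F_R\|_{L^6}^{\iota}\|F_R\|_{C^{0,\alpha_0}}^{1-\iota}
\le CR^{-\iota/30}.
\]
Define $n(R)=(2R)^\beta N(h_R,\log2R)$. The triangle inequality for $N$,
\eqref{eq:equiv} and Theorem \ref{thm:comparison} yield
\[
n(2R)\le(4R)^\beta N(h_R,\log4R)+C\sup|F_R|\le n(R)+CR^{-\iota/30}.
\]
Hence $n(2^j)$ is bounded for $j\ge0$. By Theorem \ref{thm:comparison} again,
$|\nabla h_R(x)|\le C|x|^{-1-\beta}$ for $|x|\ge2R$, with $C$ independent of
$R=2^j$. Together with \eqref{eq:hR} and \eqref{eq:vdecay}, this gives
$E(\Omega_{2R})\le CR^{-b}$ for $R=2^j$, and hence for all $R\ge1$. Now
\eqref{eq:upper} follows from \eqref{eq:pointwise}. Finally, $u\in L^2$ because
$\beta>1/2$.
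\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curl}]
By Theorem \ref{thm:upper}, $|J(x)|\le C(1+|x|)^{-15/2}$. Testing $\dv J=0$ with
cut-off polynomials of degree one and two gives
\[
\int_{\R^3}J=0,\qquad\int_{\R^3}(x_iJ_j+x_jJ_i)=0 .
\]
Hence $\int(x\cdot\xi)J(\xi)\,d\xi=\mathbf m\times x$. Expand $\Gamma(x-\xi)$ and
$\nabla\Gamma(x-\xi)$ to first order in $\xi$ for $|\xi|<|x|/2$, and estimate the
remaining region directly. Since $|\xi|^2J(\xi)$ is integrable, we find
\[
v=\frac{\mathbf m\times x}{4\pi|x|^3}+O(|x|^{-3}),\qquad
\nabla v=\nabla\frac{\mathbf m\times x}{4\pi|x|^3}+O(|x|^{-4}).
\]
As $\curl u=\curl v$, the first assertion follows. If $\dv u=0$, then the field
$\nabla w\in L^6$ in \eqref{eq:dec} is harmonic. It vanishes, and so $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\HH=\{(\rho,z):\rho>0\}$. For a function $\psi$ on $\HH$ put
\[
J_\psi=\curl(\rho^{-1}\psi e_\varphi)=\rho^{-1}(-\psi_ze_\rho+\psi_\rho e_z),\qquad
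\mathcal L\psi=\dv\big(\rho^{-1/5}|\nabla\psi|^{-4/5}\nabla\psi\big),
\]
where the operators in $\mathcal L$ are planar. Away from the axis,
\begin{equation}\label{eq:dual}
\curl\big(|J_\psi|^{-4/5}J_\psi\big)=-(\mathcal L\psi)\,e_\varphi .
\end{equation}
So a solution of the form \eqref{eq:poloidal} has $u=|J_\psi|^{-4/5}J_\psi$ and
\begin{equation}\label{eq:psi}
-\mathcal L\psi=\psi/\rho\qquad\text{in }\HH .
\end{equation}
This is a case of the duality between poloidal and toroidal fields described in
\cite{Med}.

\emph{Step 1: existence.}
Poloidal solutions were constructed in \cite{MS2}. Because we need the sign of
$\psi$, we give a direct concentration-compactness argument. Let $\mathcal X$ be
the completion of $C_0^\infty(\HH)$ in the norm $\mathcal F^{5/6}$, where
\[
\mathcal F(\psi)=\int_\HH\rho^{-1/5}|\nabla\psi|^{6/5},\qquad\text{and let}\quad
\mathcal M(\psi)=\int_\HH\psi^2/\rho .
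\]
Hardy's inequality in $\rho$ gives
$\int_\HH\rho^{-7/5}|\psi|^{6/5}\le C\mathcal F(\psi)$. These three integrals are
invariant under the maps $\psi\mapsto r^{1/2}\psi(r\rho,rz+z_0)$. Tile $\HH$ by the
squares $\mathcal Q=[2^j,2^{j+1}]\times[l2^j,(l+1)2^j]$ with $j,l\in\mathbb Z$. On a
square the embedding $W^{1,6/5}\subset L^2$ is compact. By invariance and Hardy's
inequality,
\begin{equation}\label{eq:squares}
\sum_{\mathcal Q}\Big(\int_{\mathcal Q}\psi^2/\rho\Big)^{3/5}\le C\mathcal F(\psi).
\end{equation}
Thus $\Sigma=\inf\{\mathcal F(\psi):\psi\in\mathcal X,\ \mathcal M(\psi)=1\}$ is
positive.

Let $\psi_n$ be a minimizing sequence. By \eqref{eq:squares}, some square carries a
fixed portion of $\mathcal M(\psi_n)$, and by invariance we may assume that it is
$[1,2]\times[0,1]$. A subsequence converges weakly in $\mathcal X$ and strongly in
$L^2_{\rm loc}(\HH)$ to some $\psi$ with $M=\mathcal M(\psi)\in(0,1]$. Given a
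compact set $\mathcal K\subset\HH$ and $\ep\in(0,1)$, choose
$\zeta\in C_0^\infty(\HH)$ with $0\le\zeta\le1$, $\zeta=1$ on $\mathcal K$ and
$\rho|\nabla\zeta|\le\ep$. This is possible because the hyperbolic metric on $\HH$
is complete. Hardy's inequality and the local strong convergence give
\[
\mathcal F((1-\zeta)\psi_n)
\le\int_{\HH\setminus\mathcal K}\rho^{-1/5}|\nabla\psi_n|^{6/5}+C\ep,\qquad
\liminf_{n\to\infty}\mathcal M((1-\zeta)\psi_n)\ge1-M .
\]
Use weak lower semicontinuity on $\mathcal K$, and then let $\ep\to0$ and
$\mathcal K\uparrow\HH$. We obtain
\[
\Sigma\ge\mathcal F(\psi)+\Sigma(1-M)^{3/5}\ge\Sigma\big(M^{3/5}+(1-M)^{3/5}\big).
\]
Hence $M=1$ and $\psi$ is a minimizer. So is $|\psi|$, and a positive multiple of
$|\psi|$, which we again call $\psi$, solves \eqref{eq:psi}.

Put $Y=\rho^{-1}\psi e_\varphi\in L^2(\R^3)$. By approximation,
$\curl Y=J_\psi\in L^{6/5}$ in the sense of distributions on $\R^3$. The field
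$u=|J_\psi|^{-4/5}J_\psi$ lies in $L^6$, and $\curl u=Y$ away from the axis by
\eqref{eq:dual}. Cutting off a test field in the tube $\{\rho<\ep\}$ produces an
extra term of size $O(\ep^{2/3}\|u\|_{\R^3})$. So $\curl u=Y$ in all of $\R^3$, and
$u$ is a nontrivial finite energy solution satisfying \eqref{eq:poloidal}.

\emph{Step 2: the lower bound.}
Let $u$ be any such solution. By Theorem \ref{thm:upper}, $\psi\in C^1(\HH)$. By
\eqref{eq:psi} it is a nontrivial nonnegative supersolution of $\mathcal L\psi=0$,
so the weak Harnack inequality \cite{Tru} gives $\psi>0$ in $\HH$. Suppose that
$\chi\in C^1(U)$ satisfies $\mathcal L\chi\ge0$ in an open set $U\subset\HH$, and
that $\limsup(\chi-\psi)\le0$ at $\partial U$ and at infinity. Testing with
$(\chi-\psi-\ep)^+$ shows that $\chi\le\psi$ in $U$. We apply this to two barriers.

For $|z_0|\le1$ let $g=\rho+\rho^2-\frac15(z-z_0)^2$ and $U=\{0<\rho<1,\ g>0\}$.
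With $\nu=\nabla g/|\nabla g|$, the function $\mathcal L(g^2)$ has in $U$ the sign of
\[
2g\Big(\Delta g-\frac45\nabla^2g(\nu,\nu)\Big)
+\frac25\Big(|\nabla g|^2-\frac{gg_\rho}\rho\Big).
\]
Both terms are nonnegative, since $\Delta g=\frac85$, $\nabla^2g\le2I$ and
$g/\rho\le g_\rho$. On $\partial U$ the function $g$ vanishes, except on a subset of
$\{1\}\times[-5,5]$, where $\psi$ has a positive minimum. Hence $\psi\ge cg^2$ in
$U$, with $c>0$ independent of $z_0$. Taking $z=z_0$ gives
\begin{equation}\label{eq:hopf}
\psi(\rho,z)\ge c\rho^2\qquad\text{for }0<\rho\le1,\ |z|\le1 .
\end{equation}

The second barrier is the stream function of the dipole,
\[
\Psi=\frac{|x|^{-5\beta-3}}{5\beta+3}\,K(\theta)\phi'(\theta)\cos\theta .
\]
By \eqref{eq:ode}, $J_\Psi=-a(\nabla W)$. So \eqref{eq:dual} gives
$\mathcal L\Psi=0$. By \eqref{eq:pole} we have $0<\Psi\le C\rho^2|x|^{-5\beta-5}$ in
$\HH$. In view of \eqref{eq:hopf}, comparison in $\HH\cap\{|x|>1\}$ yields
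$\psi\ge c\Psi$ there, with a smaller $c>0$. Finally, apply Stokes' theorem on the
upper hemisphere of radius $R\ge1$:
\[
cR^{-5\beta-3}\le2\pi\psi(R,0)=\int_{\{|x|=R,\ z>0\}}|u|^4u\cdot\frac x{|x|}
\le2\pi R^2\max_{|x|=R}|u|^5 .
\]
This is the required estimate.
\end{proof}

\end{document}
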